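\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the sharp rate for the Le Cam distance between density estimation and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ray and Schmidt-Hieber determined the order of the Le Cam deficiencies between density estimation, or Poisson intensity estimation, and Gaussian white noise for H\"older densities that may come close to zero. We give a short, self-contained proof of their upper and lower bounds. The upper bound is constructive and needs a pilot estimator that is only accurate up to a factor of two. The lower bound follows from a Fourier formula for Bayes errors and Chebyshev's inequality. Neither argument requires an assumption on the infimum of the densities.
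\end{abstract}

\paragraph{AMS 2020 Subject Classification:} Primary 62B15; secondary 62G07, 62G20.

\paragraph{Keywords:} Le Cam deficiency; asymptotic equivalence; small densities; Poisson process; Hellinger transform.

\section{Introduction}

A density $f$ on $[0,1]$ can be observed through a sample of size $n$, through a Poisson process with intensity $nf$, or through the white noise model
\begin{equation}\label{eq.gwn}
dY_t=2\sqrt{f(t)}\,dt+n^{-1/2}dW_t,\qquad t\in[0,1].
\end{equation}
Nussbaum \cite{N} proved that the three experiments are asymptotically equivalent for densities that are bounded away from zero and have H\"older smoothness $\beta>1/2$. By Brown and Zhang \cite{BZ}, this fails at $\beta=1/2$. Ray and Schmidt-Hieber \cite{RS} found the exact rate. For $1/2<\beta\le1$ and suitable parameter spaces $\Theta=\Theta_n$, they showed that the squared deficiencies between \eqref{eq.gwn} and each of the other two experiments have the order
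\begin{equation}\label{eq.rate}
r_n(\Theta):=1\wedge n^{\frac{1-2\beta}{2\beta+1}}\sup_{f\in\Theta}\int_0^1f(x)^{-p}\,dx,\qquad p:=\frac{2\beta+3}{2\beta+1}.
\end{equation}
The purpose of this article is to prove their result by elementary means.

As in \cite{RS}, we cut $[0,1]$ into blocks of length about $(f/n)^{1/(2\beta+1)}$. A block that contains $\lambda$ observations on average contributes $1/\lambda$ to the squared deficiency, and these contributions add up to \eqref{eq.rate}.

The upper bound in \cite{RS} is obtained by linearizing \eqref{eq.gwn} around an estimator. To avoid logarithmic losses, this estimator must attain the optimal rate in a weighted $L^4$-norm with high probability, and its construction takes up a large part of that work. We do not linearize. We use the transformation of Brown, Carter, Low and Zhang \cite{BCLZ} and let the data choose nothing but its initial partition. For this it is enough to know $f$ up to a factor of two, which a histogram on a fixed grid achieves. The refined binomial approximation of \cite{BCLZ}, which \cite{RS} takes as an input, is not needed either. A fourth moment bound suffices, and we obtain it from one integration by parts, adapting a computation of Chatterjee \cite{C}.

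For the lower bound we keep the design of \cite{RS}, itself a development of \cite{BZ}: one testing problem per block, perturbations with non-zero third moment, non-uniform priors and a loss built from a weighted Hamming distance. The analysis in \cite{RS} rests on a conditional Edgeworth expansion, a change of measure inequality and the Berry--Esseen theorem. We instead average the Bayes error on a block over the prior. It can then be read off from the Hellinger transform, which is explicit in both models. To combine the blocks we use a piecewise linear loss, for which Chebyshev's inequality is enough.

{\it Notation:} We write $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$, $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ and $\chi^2(g,f)=\int(g-f)^2/f$, with $0/0:=0$. The law of $X$ is $\mL(X)$, the length of an interval $I$ is $|I|$, and $\Phi$ is the standard normal distribution function. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend at most on the parameters $\beta,R,R'$ introduced below, and so does the meaning of ``large $n$''. The standard facts about the deficiency $\delta$ and the distance $\Delta$ that we use are listed in Appendix \ref{sec.app}.

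\section{Main results}

{\it Experiments:} For a set $\Theta$ of densities on $[0,1]$, possibly depending on $n$, let $\mE_n^D(\Theta)$, $\mE_n^P(\Theta)$ and $\mE_n^G(\Theta)$ be the experiments given by $n$ independent draws from $f\in\Theta$, by a Poisson process with intensity $nf$, and by \eqref{eq.gwn}, respectively.

{\it Function spaces:} We work with the classes of \cite{RS}. With $\ell$ the largest integer strictly below $\beta$, set
\[
|f|_{\mC^\beta}=\sup_{x\ne y}\frac{|f^{(\ell)}(x)-f^{(\ell)}(y)|}{|x-y|^{\beta-\ell}},\qquad
\|f\|_{\mC^\beta}=\|f\|_\infty+\|f^{(\ell)}\|_\infty+|f|_{\mC^\beta}.
\]
The flatness seminorm $|f|_{\mH^\beta}$ is the smallest $c\geq0$ such that $|f^{(j)}|\le c^{j/\beta}f^{1-j/\beta}$ for all integers $1\le j<\beta$. It vanishes if $\beta\le1$. The class $\mH^\beta(R)$ consists of the densities with $\|f\|_{\mC^\beta}+|f|_{\mH^\beta}\le R$. For $\Theta\subset\mH^\beta(R)$ and a fixed $R'<R$, the interior $\Theta_0$ is the set of $f_0\in\Theta\cap\mH^\beta(R')$ for which
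\[
\{f\in\mH^\beta(R):f_0/2\le f\le2f_0\}\subset\Theta.
\]

\begin{thm}[Upper bound]\label{thm.ub}
Let $1/2<\beta\le1$. For every $\Theta\subset\mH^\beta(R)$,
\[
\Delta(\mE_n^D(\Theta),\mE_n^G(\Theta))^2+\Delta(\mE_n^P(\Theta),\mE_n^G(\Theta))^2\lesssim r_n(\Theta).
\]
\end{thm}

\begin{thm}[Lower bound]\label{thm.lb}
Let $\beta>0$. For all large $n$, every $\Theta\subset\mH^\beta(R)$ and $X\in\{D,P\}$,
\[
\delta(\mE_n^X(\Theta),\mE_n^G(\Theta))^2\wedge\delta(\mE_n^G(\Theta),\mE_n^X(\Theta))^2\gtrsim r_n(\Theta_0).
\]
\end{thm}

The sharp rate is an immediate consequence.

\begin{thm}[Order of the deficiencies]\label{thm.main}
Let $1/2<\beta\le1$ and $\Theta\subset\mH^\beta(R)$, and suppose that $r_n(\Theta_0)\ge c\,r_n(\Theta)$ for a constant $c>0$. Then, for all large $n$ and $X\in\{D,P\}$, with constants that also depend on $c$,
\[
\delta(\mE_n^X(\Theta),\mE_n^G(\Theta))^2\asymp\delta(\mE_n^G(\Theta),\mE_n^X(\Theta))^2\asymp r_n(\Theta).
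\]
\end{thm}

These statements contain Theorems 2, 3 and 4 of \cite{RS}, in this order. There it is assumed in addition that $\inf f\gg n^{-\beta/(\beta+1)}\log^8n$ on $\Theta$ for the upper bound, and that $\inf f\gg n^{-\beta/(\beta+1)}$ on $\Theta_0$ for the lower bound. Nonequivalence below the level $n^{-\beta/(\beta+1)}$ was established separately in \cite{RS2}. Theorem 1 of \cite{RS} gives a rate for $\Delta(\mE_n^D,\mE_n^P)$ for all $\beta>0$. We neither use nor reprove it, since a cruder bound is enough here.

Section \ref{sec.DP} reduces density estimation to the Poisson experiment. Theorem \ref{thm.ub} is proved in Section \ref{sec.PG} and Theorem \ref{thm.lb} in Section \ref{sec.lb}.

\section{Comparison of density estimation and Poisson intensity estimation}\label{sec.DP}

The two sample sizes differ by about $\sqrt n$. Following Low and Zhou \cite{LZ}, we hide synthetic observations among the real ones. We insert them one at a time, which is the simplest case of the shuffling method of Axelrod et al.\ \cite{A}.

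\begin{prop}\label{prop.DP}
Let $k=\lfloor n/4\rfloor$. If $\widehat f$ is a density computed from $k$ observations and $\E_f\chi^2(\widehat f,f)\le\rho$ for all $f\in\Theta$, then $\Delta(\mE_n^D(\Theta),\mE_n^P(\Theta))\le\sqrt\rho+4/n$.
\end{prop}

\begin{proof}
Given $m\ge n/2$ observations, compute $\widehat f$ from the first $k$, draw one point from $\widehat f$ and insert it at a uniformly random position among the other $m-k$. Put $q=m-k+1\ge n/4$. Conditionally on the first $k$ points, the last $q$ have density $q^{-1}\sum_{i=1}^q\widehat f(x_i)/f(x_i)$ with respect to $f^{\otimes q}$. Under $f^{\otimes q}$ this ratio has mean one and variance $\chi^2(\widehat f,f)/q$. The output is therefore within total variation distance $\frac12\sqrt{\rho/q}\le\sqrt{\rho/n}$ of a sample of size $m+1$.

By repeating this step, or by deleting points, we can pass between any two sample sizes $m,m'\ge n/2$ with error at most $|m-m'|\sqrt{\rho/n}$. Use this to pass from $n$ to $N\sim\Poi(n)$ and from $N$ to $n$. The claim follows from $\E|N-n|\le\sqrt n$ and $\P(N<n/2)\le4/n$.
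\end{proof}

Let $\beta\le1$, $n\geq4$ and $\Theta\subset\mH^\beta(R)$. The histogram with $b=\lceil n^{1/(2\beta+1)}\rceil$ equal bins satisfies $\E(\widehat f(x)-f(x))^2\le R^2b^{-2\beta}+Rb/k\lesssim n^{-2\beta/(2\beta+1)}$. Since $1\le\int1/f\le R^{p-1}\int f^{-p}$, we obtain
\begin{equation}\label{eq.DP}
\Delta(\mE_n^D(\Theta),\mE_n^P(\Theta))^2\lesssim1\wedge n^{-\frac{2\beta}{2\beta+1}}\sup_{f\in\Theta}\int_0^1\frac1f\lesssim r_n(\Theta).
\end{equation}

\section{Comparison of Poisson intensity estimation and Gaussian white noise}\label{sec.PG}

We first rescale the problem and define the blocks. We then prove two one-dimensional bounds, use them to compare the experiments when the blocks are known, and finally estimate the blocks.

\subsection{Rescaling and partition into blocks}\label{sec.blocks}

In this subsection $\beta>0$ is arbitrary. Put $T=n^{1/(\beta+1)}$. For $L\ge0$ on $[0,T]$, let $P_L$ be the law of a Poisson process $N$ with intensity $L$, and let $Q_L$ be the law of $dY=2\sqrt L\,dx+dW$. We write $N(I)$ and $Y(I)$ for their increments over an interval $I$. Stretching $[0,1]$ to $[0,T]$, and multiplying \eqref{eq.gwn} by $\sqrt{nT}$, turns $\mE_n^P$ and $\mE_n^G$ into $(P_{L_f})$ and $(Q_{L_f})$, where
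\begin{equation}\label{eq.scale}
L_f(x)=T^\beta f(x/T),\qquad\int_0^TL_f^{-p}=n^{\frac{1-2\beta}{2\beta+1}}\int_0^1f^{-p}.
\end{equation}
The map $f\mapsto L_f$ preserves both seminorms $|\cdot|_{\mC^\beta}$ and $|\cdot|_{\mH^\beta}$.

Let $L$ be $L_f$ or $L_f/2$ with $f\in\mH^\beta(R)$, and set $h=L^{1/(2\beta+1)}$. Then
\begin{equation}\label{eq.hmax}
\|h\|_\infty\le(RT^\beta)^{1/(2\beta+1)}=o(T).
\end{equation}
Given a level $L_*\geq1$, call an interval $I\subset[0,T]$ a \emph{block} for $L$ if it contains a point $x_I$ with
\[
L(x_I)\ge L_*\qquad\text{and}\qquad h(x_I)/2\le|I|\le6h(x_I).
\]
Put $\eta_I=|I|^{-\beta-1}$.

\begin{lem}\label{lem.blocks}
For each $0<\eps\le1/2$ there is a level $L_*=L_*(\beta,R,\eps)$ such that the following holds for large $n$.
\begin{itemize}
\item[(i)] On every block, $|L/L(x_I)-1|\le\eps$ and $\eta_I\le\eps$. With constants depending only on $\beta$,
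\begin{equation}\label{eq.block}
L\asymp|I|^{2\beta+1}\ \text{ on }I,\qquad\int_IL\asymp\eta_I^{-2},\qquad\int_IL^{-p}\asymp\eta_I^2.
\end{equation}
\item[(ii)] Each function $g\ge1$ determines a partition $\mI(g)$ of $[0,T]$ into intervals, all of which are blocks for $L$ whenever $L\ge L_*$ and $L/2\le g\le2L$ on $[0,T]$.
\end{itemize}
\end{lem}

\begin{proof}
{\it (i):} With $\gamma=1\wedge(1/\beta)$, we have $|L(x)^\gamma-L(y)^\gamma|\le(R|x-y|^\beta)^\gamma$. For $\beta\le1$ this is the H\"older condition, and for $\beta>1$ it follows from $|L'|\le R^{1/\beta}L^{1-1/\beta}$. Hence, on $I$,
\[
\big|(L/L(x_I))^\gamma-1\big|\le\big(6^\beta R\,h(x_I)^{-\beta-1}\big)^\gamma.
\]
Both this bound and $\eta_I$ tend to zero as $L_*\to\infty$. The relations \eqref{eq.block} then follow from $L(x_I)=h(x_I)^{2\beta+1}$.

{\it (ii):} Set $x_0=0$ and $x_{i+1}=x_i+g(x_i)^{1/(2\beta+1)}$, let $x_m$ be the last of these points in $[0,T]$, and cut $[0,T]$ at $x_1,\dots,x_{m-1}$. Under the stated conditions, $h(x_i)/2\le x_{i+1}-x_i\le2h(x_i)$, and $m\ge1$ by \eqref{eq.hmax}. The last interval has length at most $2h(x_{m-1})+2h(x_m)\le6h(x_{m-1})$, by (i) applied to $[x_{m-1},x_m]$.
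\end{proof}

\subsection{Hellinger bounds in one dimension}

Sharper versions of the next two lemmas appear in \cite{BCLZ}; for the first, see also \cite{O}. Both of our proofs use the fact that probability densities $a,b$ satisfy
\begin{equation}\label{eq.log}
H^2(a,b)\le\int(a+b)\big(1\wedge\log^2(a/b)\big),
\end{equation}
which follows pointwise from $1-e^{-t}\le1\wedge t$ for $t\ge0$. Throughout, $U$ is uniform on $(-1,1)$ and independent of everything else.

\begin{lem}\label{lem.poi}
If $N\sim\Poi(\lambda)$ with $\lambda\ge8$ and $V=2\sqrt{N+|U|}$, then $H^2(\mL(V),\mN(2\sqrt\lambda,1))\lesssim1/\lambda$.
\end{lem}

\begin{proof}
Let $a$ be the density of $V-2\sqrt\lambda$ and $b$ the standard normal density. For $|z|\le\sqrt\lambda$, put $x=(\sqrt\lambda+z/2)^2$, $k=\lfloor x\rfloor$ and $u=\sqrt{k/\lambda}\in[1/3,3/2]$. Then $a(z)=\sqrt x\,e^{-\lambda}\lambda^k/k!$, and Stirling's formula gives
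\[
\log\big(\sqrt{2\pi}\,a(z)\big)=-\lambda(2u^2\log u-u^2+1)+O(1/\lambda).
\]
The bracket equals $2(u-1)^2+O(|u-1|^3)$, and $2\sqrt\lambda(u-1)=z+O(\lambda^{-1/2})$. Therefore
\[
1\wedge|\log(a(z)/b(z))|\lesssim(1+|z|^3)/\sqrt\lambda,
\]
and this is trivially true for $|z|>\sqrt\lambda$ as well. Both densities have bounded sixth moments, because $|V-2\sqrt\lambda|\le2(|N-\lambda|+1)/\sqrt\lambda$. Now apply \eqref{eq.log}.
\end{proof}

\begin{lem}\label{lem.bin}
Let $S$ be a sum of $m\ge0$ independent signs with mean $\tanh\theta$. Let $F_m$ be the distribution function of $S+U$ when $\theta=0$, and set $Z=\Phi^{-1}(F_m(S+U))$. Then, for $|\theta|\le1$ and $\mu\in\R$,
\[
H^2(\mL(Z),\mN(\mu,1))\lesssim\theta^2e^{m\theta^2}+(\theta\sqrt m-\mu)^2.
\]
\end{lem}

\begin{proof}
By the triangle inequality we may take $\mu=\theta\sqrt m$. The case $m=0$ is then trivial, so let $m\ge1$. All expectations and norms below refer to $\theta=0$, under which $Z\sim\mN(0,1)$.

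{\it Step 1: $\|S-\sqrt mZ\|_4\le5$.} Let $q$ be the density of $X=S+U$, a step function on $(-m-1,m+1)$. For a possible value $s$ of $S$ and $|u|<1$, define, as in \cite[Example 3]{C},
\[
\tau(s+u)=m-su+(1-u^2)/2\ \ge0.
\]
Since $(m-s)\P(S=s)=(m+s+2)\P(S=s+2)$, the function $\tau q$ extends continuously across the steps. It vanishes at $\pm(m+1)$ and satisfies $(\tau q)'=-xq$.

Let $\varphi$ be the $\mN(0,m)$ density, $G(x)=\sqrt m\,\Phi^{-1}(F_m(x))$ and $D(x)=x-G(x)$. Then $G'=q/\varphi(G)>0$, so
\[
A:=\tau q-m\varphi(G)=(\tau-m/G')\,q\qquad\text{satisfies}\qquad A'=-Dq.
\]
At distance $t\to0$ from an endpoint, $\tau q=O(t)$ and $|G|\to\infty$ at rate $\sqrt{\log(1/t)}$ (for fixed $m$), so $D^3A\to0$. Integrating by parts and using $\tau G'+m/G'\ge2\sqrt{\tau m}$,
\[
\int D^4q=3\int D^2(1-G')(\tau-m/G')\,q\le3\int D^2(\sqrt\tau-\sqrt m)^2q.
\]
(In \cite{C}, such a relation is derived for a different coupling, constructed by a fixed point argument.) Now $|\sqrt{\tau(X)}-\sqrt m|\le(|S|+\frac12)/\sqrt m$, whose $L^4$-norm is at most $2$. The Cauchy--Schwarz inequality gives $\|D(X)\|_4\le2\sqrt3$, and $S-\sqrt mZ=D(X)-U$.

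{\it Step 2.} Since $S$ is a function of $Z$, the two laws in the lemma have densities
\[
a=e^{\theta S}/\cosh^m\theta,\qquad b=e^{\theta\sqrt mZ-m\theta^2/2}
\]
with respect to $\mN(0,1)$. Here $\E a^2=(1+\tanh^2\theta)^m\le e^{m\theta^2}=\E b^2$. By Step 1 and $|\log\cosh\theta-\theta^2/2|\le\theta^4$, we have $\|\log(a/b)\|_4\le|\theta|(5+m\theta^2)$. Thus \eqref{eq.log} and the Cauchy--Schwarz inequality yield
\[
H^2(a,b)\le2e^{m\theta^2/2}\theta^2(5+m\theta^2)^2\lesssim\theta^2e^{m\theta^2}.\qedhere
\]
\end{proof}

\subsection{Upper bound for a given partition}

For the rest of Section \ref{sec.PG}, let $1/2<\beta\le1$ and let $L_*=L_*(\beta,R)$ be sufficiently large.

\begin{prop}\label{prop.fixed}
For each finite partition $\mI$ of $[0,T]$ into intervals there are Markov kernels $M,M'$, depending only on $\mI$, such that
\[
\|MP_L-Q_L\|_{\TV}\vee\|M'Q_L-P_L\|_{\TV}\lesssim\Big(\int_0^TL^{-p}\Big)^{1/2}
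\]
whenever $\mI$ consists of blocks for $L$.
\end{prop}

\begin{proof}
Let $\mI_j$ be the partition obtained from $\mI$ by $j$ rounds of bisection, and denote the halves of an interval $J$ by $J',J''$. For $I\in\mI$ and $J\in\mI_j$, $j\ge0$, define, with a fresh copy of $U$ each time,
\begin{align*}
V_I&=2\sqrt{N(I)+|U|},&Z_J&=\Phi^{-1}\big(F_{N(J)}(N(J')-N(J'')+U)\big),\\
V_I^*&=|I|^{-1/2}Y(I),&Z_J^*&=|J|^{-1/2}\big(Y(J')-Y(J'')\big).
\end{align*}
This is essentially the transformation of \cite{BCLZ}, started from $\mI$. From $(V,Z)$ one recovers all counts, level by level, and hence $N$. The variables $(V^*,Z^*)$ are the Haar coefficients of $dY$. They are independent normal variables with unit variance, and they determine $Y$. Let each of $M,M'$ compute the array of one model and apply to it the reconstruction map of the other (defined arbitrarily where the reconstruction fails). Both errors are then at most $\|\mL(V,Z)-\mL(V^*,Z^*)\|_{\TV}$.

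Fix $J\in\mI_j$ inside a block $I\in\mI$. Put $\lambda=\int_JL$ and write $L=(1+v)\lambda/|J|$ on $J$, so that $\int_Jv=0$. By the H\"older condition and \eqref{eq.block},
\[
\omega:=\sup_J|v|\lesssim2^{-j\beta}\eta_I,\qquad\lambda\omega^2\lesssim1.
\]
In particular, $\omega\le1/2$ for large $L_*$. Let $\bar v$ be the average of $v$ over $J'$ and $\theta=\operatorname{artanh}\bar v=\bar v+O(\omega^2)$. From $2\sqrt{1+v}=2+v+O(\omega^2)$ and $\sqrt\lambda\,\omega^2\lesssim\omega$ we get
\[
\E Z_J^*=\theta\sqrt\lambda+O(\omega)\qquad\text{and, if }J=I,\qquad\E V_I^*=2\sqrt\lambda+O(\omega).
\]
Lemma \ref{lem.poi} and \eqref{eq.block} thus give $H^2(\mL(V_I),\mL(V_I^*))\lesssim\eta_I^2$.

Now condition on $V$ and on all $Z$-variables of levels less than $j$. This fixes the counts $N(J)$, $J\in\mI_j$. The differences $N(J')-N(J'')$ are then independent, and each is a sum of $N(J)$ independent signs with mean $\bar v=\tanh\theta$. By Lemma \ref{lem.bin},
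\[
\E H^2\big(\mL(Z_J\mid N(J)),\mL(Z_J^*)\big)\lesssim\theta^2\E e^{\theta^2N(J)}+\theta^2\E\big(\sqrt{N(J)}-\sqrt\lambda\big)^2+\omega^2\lesssim\omega^2,
\]
because $\E e^{\theta^2N(J)}=\exp(\lambda(e^{\theta^2}-1))\lesssim1$ and $\E(\sqrt{N(J)}-\sqrt\lambda)^2\le1$. Each block contains $2^j$ intervals of level $j$. Applying the chain rule \eqref{eq.chain} across levels, and the subadditivity of $H^2$ within each level,
\[
\|\mL(V,Z)-\mL(V^*,Z^*)\|_{\TV}\lesssim\Big(1+\sum_{j\ge0}2^{j(1/2-\beta)}\Big)\Big(\sum_{I\in\mI}\eta_I^2\Big)^{1/2}.
\]
The series converges since $\beta>1/2$, and $\sum_I\eta_I^2\asymp\int L^{-p}$ by \eqref{eq.block}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm.ub}}

Since $r_n(\Theta)\ge1/n$, we may assume that $n$ is large. By \eqref{eq.DP}, it suffices to compare $\mE_n^P$ with $\mE_n^G$. Put $L=L_f/2$. By thinning and superposition, $\mE_n^P$ is equivalent to $(P_L\otimes P_L)$. Likewise, $\mE_n^G$ is equivalent to $(Q_L\otimes Q_L)$, through the pair $(Y\pm W')/\sqrt2$ with an independent Brownian motion $W'$.

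Let $r=\sup_{f\in\Theta}\int L^{-p}$, so that $1\wedge r\asymp r_n(\Theta)$ by \eqref{eq.scale}. We may assume $r\le(L_*+R)^{-p}$, as otherwise the bound $\Delta\le1$ is enough. Integrating over a unit interval that contains a minimizer of $L$ shows that $r\ge(\min L+R)^{-p}$. Hence $L\ge L_*$ for every $f\in\Theta$.

Divide $[0,T]$ into $\lfloor T\rfloor$ equal cells, which have length between $1$ and $2$. On each cell $J$ define the pilot estimator
\[
g=1+\big\lfloor N(J)/|J|\big\rfloor\quad\text{under }P_L,\qquad g=1+\big\lfloor Y(J)^2/(4|J|^2)\big\rfloor\quad\text{under }Q_L.
\]
With $u=\min_JL\ge L_*$, we have $u\le L\le u+2R$ on $J$. For large $L_*$, it follows that $L/2\le g\le2L$ on $J$ unless
\[
|N(J)-\E N(J)|>u/4,\qquad\text{respectively}\qquad|Y(J)-\E Y(J)|>\sqrt u/4.
\]
By Markov's inequality for the fourth moment, each of these events has probability $\lesssim u^{-2}\lesssim\int_JL^{-2}$. As $p<2$, a union bound and Lemma \ref{lem.blocks}(ii) show that, in both models, $\mI(g)$ consists of blocks for $L$ with probability $1-O(r)$.

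We now exchange the two factors one after the other, as in \cite{N}:
\[
P_L\otimes P_L\ \longleftrightarrow\ P_L\otimes Q_L\ \longleftrightarrow\ Q_L\otimes Q_L.
\]
In each step, and in either direction, compute $g$ from the factor that stays unchanged, and apply Proposition \ref{prop.fixed} with the partition $\mI(g)$ to the other factor. Since $g$ takes countably many values, this defines a Markov kernel. The factors are independent, so its error is $\lesssim\sqrt r+r\lesssim\sqrt r$. This proves Theorem \ref{thm.ub}.\qed

\section{Lower bounds for the Le Cam deficiencies}\label{sec.lb}

We show that on each block either model beats the other in some testing problem, and that these advantages add up in squares.

\subsection{Testing on one block}

Let $L>0$ on an interval, and consider testing $L$ against $L(1+v)$ with prior probability $\alpha$ on the latter. Denote the Bayes error probabilities in the Poisson and Gaussian models by $e^P(\alpha)$ and $e^G(\alpha)$. They are continuous on $[0,1]$ and vanish at the endpoints.

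\begin{prop}\label{prop.one}
Suppose that $\|v\|_\infty\le\eta\le1/2$ and $\int Lv^2\le1$, and put $\kappa=\int Lv^3$. There are absolute constants $c,C>0$ such that, for both signs,
\[
\max_\alpha\ \pm\big(e^P(\alpha)-e^G(\alpha)\big)\ge c\kappa-C\eta^2.
\]
\end{prop}

\begin{proof}
In either model, let $\Lambda$ be the likelihood ratio, $\E_0$ the expectation under $L$, and $s=\frac12+i\xi$ with $\xi\in\R$. For $\alpha_t=e^t/(1+e^t)$, the identity $e^{-|y|/2}=\frac1{2\pi}\int e^{i\xi y}|s|^{-2}d\xi$ with $y=t+\log\Lambda$ gives
\begin{equation}\label{eq.fourier}
2\cosh(t/2)\,e(\alpha_t)=\E_0\big[e^{t/2}\Lambda\wedge e^{-t/2}\big]=\frac1{2\pi}\int_\R e^{i\xi t}\,\E_0[\Lambda^s]\,\frac{d\xi}{|s|^2}.
\end{equation}
The Hellinger transform $\E_0[\Lambda^s]$ equals $e^{z_P}$ in the Poisson model and $e^{z_G}$ in the Gaussian model, where
\[
z_P=\int L\big((1+v)^s-1-sv\big),\qquad z_G=\frac{s(s-1)}2\sigma^2,\qquad\sigma^2=4\int L(\sqrt{1+v}-1)^2\le4.
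\]
We have $|\kappa|\le\eta$, $\int Lv^4\le\eta^2$ and $s(s-1)=-|s|^2$. Expanding $(1+v)^s$ to third order and using $4(\sqrt{1+v}-1)^2=v^2-v^3/2+O(v^4)$, we find that the quadratic terms cancel and, uniformly in $\xi$,
\[
z_P-z_G=s(s-1)\Big(\frac{s-2}6+\frac14\Big)\kappa+O(|s|^4\eta^2)=-\frac{i\xi|s|^2}6\kappa+O(|s|^4\eta^2).
\]
Since $|\E_0\Lambda^s|\le\E_0\sqrt\Lambda\le1$, both $z_P$ and $z_G$ have non-positive real part. Hence
\[
e^{z_P}-e^{z_G}=e^{z_G}(z_P-z_G)+O(|z_P-z_G|^2)=-\frac{i\xi|s|^2}6\kappa\,e^{-|s|^2\sigma^2/2}+O(|s|^8\eta^2).
\]
Now average \eqref{eq.fourier} over $t\sim\mN(\pm1,1)$. This replaces $e^{i\xi t}$ by $e^{\pm i\xi-\xi^2/2}$, which makes the remainder integrable. With $b=1+\sigma^2\in[1,5]$, we obtain
\[
\E_t\Big[2\cosh(t/2)\big(e^P(\alpha_t)-e^G(\alpha_t)\big)\Big]=\pm\frac{\kappa\,e^{-\sigma^2/8}}{12\pi}\int_\R\xi\sin(\xi)\,e^{-b\xi^2/2}d\xi+O(\eta^2).
\]
The integral equals $\sqrt{2\pi}\,b^{-3/2}e^{-1/(2b)}$, which lies between two positive absolute constants. As $\E_t\cosh(t/2)$ is a finite absolute constant, the claim follows.
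\end{proof}

\subsection{Combining the blocks}

The next result holds for arbitrary binary experiments. Kontorovich \cite{K} proves a bound of the same form for the total variation distance between product measures.

\begin{prop}\label{prop.prod}
For $j=1,\dots,m$, let $\mE_j$ and $\mF_j$ be experiments with parameter $\theta_j\in\{0,1\}$. Suppose that under some prior on $\theta_j$ their Bayes errors $e_j$ and $e_j'$ satisfy $d_j:=e_j-e_j'\ge0$. Then the product experiments, indexed by $\{0,1\}^m$, satisfy
\[
\delta\Big(\bigotimes_j\mE_j,\bigotimes_j\mF_j\Big)\ge\frac18\big(1\wedge\|d\|_2\big).
\]
\end{prop}

\begin{proof}
Choose a non-negative multiple $w$ of $d$ with $\|w\|_2\le1$ and $\sum_jw_jd_j=1\wedge\|d\|_2$. Let $\Psi$ be the distribution function of the uniform law on $[-3,3]$. Take the product prior and the loss
\[
\Psi\Big(\sum_jw_j\big(\mathbf 1(\widehat\theta_j\ne\theta_j)-e_j'\big)\Big)\in[0,1].
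\]
The posterior is a product measure and the loss is non-decreasing in each error indicator. Applying the Bayes test in each coordinate is therefore a Bayes rule, and its error indicators are independent. So the two Bayes risks are $B(e)$ and $B(e')$, where
\[
B(q)=\E\Psi\Big(\sum_jw_j(\zeta_j-e_j')\Big),\qquad\zeta_j\sim\operatorname{Bernoulli}(q_j)\text{ independent}.
\]
For $q$ on the segment from $e'$ to $e$, the variable $X_j=\sum_{i\ne j}w_i(\zeta_i-e_i')-w_je_j'$ has mean in $[-1,1]$ and variance at most $1/4$. By Chebyshev's inequality,
\[
\frac{\partial B}{\partial q_j}(q)=\E\big[\Psi(X_j+w_j)-\Psi(X_j)\big]\ge\frac{w_j}6\,\P(|X_j|\le2)\ge\frac{w_j}8.
\]
Thus $B(e)-B(e')\ge\frac18\sum_jw_jd_j$, and the deficiency is at least this difference of Bayes risks.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm.lb}}

Fix $f_0\in\Theta_0$ and put $L=L_{f_0}$. It suffices to prove the bound with $r_n(\{f_0\})$ in place of $r_n(\Theta_0)$, uniformly in $f_0$. We will choose a small amplitude $a>0$ first and the constant $\eps$ of Lemma \ref{lem.blocks} afterwards, both depending only on $\beta,R,R'$.

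{\it Blocks.} If $L\ge L_*$ everywhere, let $\mI=\mI(L)$. Otherwise, since $\max L\ge T^\beta\ge L_*$ for large $n$, there is a point $x$ with $L(x)=L_*$. We then let $\mI$ consist of a single block of length $h(x)$ containing $x$, for which $\eta_I$ is a positive constant. In both cases, by \eqref{eq.scale} and \eqref{eq.block},
\begin{equation}\label{eq.sigma}
\Sigma:=1\wedge\sum_{I\in\mI}\eta_I^2\gtrsim r_n(\{f_0\}).
\end{equation}

{\it Test densities.} Take a non-zero smooth function $k\ge0$ with compact support in $(1/2,1)$ and set $K(u)=2k(2u)-k(u)$. Then $\int K=0$ and $\int K^3=3\int k^3>0$. For $\theta\in\{0,1\}^{\mI}$, define
\[
\psi_I(x)=a|I|^\beta K\Big(\frac{x-\inf I}{|I|}\Big),\qquad L_\theta=L+\sum_{I\in\mI}\theta_I\psi_I,\qquad f_\theta(t)=T^{-\beta}L_\theta(Tt).
\]
The difference $f_\theta-f_0$ is a sum of disjointly supported translates of functions $ab^\beta K(\cdot/b)$ with $b\le1$. It has integral zero and $\mC^\beta$-norm at most $2a\|K\|_{\mC^\beta}$. On a block, $|I|^\beta\lesssim L$ by Lemma \ref{lem.blocks}(i). Hence $|\psi_I^{(j)}|\le CaL^{1-j/\beta}$ for $0\le j<\beta$, with $C$ depending only on $\beta$ and $K$. For $Ca\leq1/2$ it follows that $|L_\theta-L|\le CaL\le L/2$ and
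\[
|L_\theta^{(j)}|\le\frac{|f_0|_{\mH^\beta}^{j/\beta}+Ca}{1-Ca}\,L_\theta^{1-j/\beta},\qquad1\le j<\beta.
\]
So $|f_\theta|_{\mH^\beta}\le|f_0|_{\mH^\beta}+O(a)$. As $R'<R$, for small $a$ we have $f_\theta\in\mH^\beta(R)$ and $f_0/2\le f_\theta\le2f_0$. Thus $\Theta':=\{f_\theta\}\subset\Theta$, and it is enough to bound the deficiencies on $\Theta'$.

{\it The Poisson experiment.} On $I\in\mI$, put $v=\psi_I/L$. By \eqref{eq.block}, $\|v\|_\infty\lesssim a\eta_I$ and $\int Lv^2\lesssim a^2$. For small $a$, Proposition \ref{prop.one} therefore applies with $\eta=\eta_I\le\eps$. For small $\eps$,
\[
\kappa=\int\frac{\psi_I^3}{L^2}=\frac{a^3|I|^{3\beta+1}}{L(x_I)^2}\Big(\int K^3+O(\eps)\Big)\gtrsim a^3\eta_I.
\]
Once $\eps$ is also small compared with $a^3$, both maxima in Proposition \ref{prop.one} are $\gtrsim\eta_I$. On $\Theta'$, the Poisson and Gaussian experiments are the products of these binary experiments, together with independent data outside the blocks whose law does not depend on $\theta$. Proposition \ref{prop.prod}, applied in each direction, gives
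\begin{equation}\label{eq.lbP}
\delta(\mE_n^P(\Theta'),\mE_n^G(\Theta'))^2\wedge\delta(\mE_n^G(\Theta'),\mE_n^P(\Theta'))^2\gtrsim\Sigma.
\end{equation}

{\it The density experiment.} Let $m$ be the number of blocks. Then $\chi^2(f_0,f_\theta)\le\frac2n\sum_I\int\psi_I^2/L\le2m/n$. Proposition \ref{prop.DP} with $\widehat f=f_0$ yields
\[
\Delta(\mE_n^D(\Theta'),\mE_n^P(\Theta'))^2\lesssim m/n.
\]
Blocks have length at least one, so $m\le T=o(n)$. Moreover, $\eta_I^{-2}=|I|^{2\beta+2}\lesssim n^{2\beta/(2\beta+1)}=o(n)$ by \eqref{eq.hmax}. Hence $m/n=o(\Sigma)$, uniformly in $f_0$. By the triangle inequality, \eqref{eq.lbP} also holds with $\mE_n^D$ in place of $\mE_n^P$ for large $n$. Together with \eqref{eq.sigma}, this proves Theorem \ref{thm.lb}.\qed

\appendix

\section{Standard facts on the Le Cam deficiency}\label{sec.app}

A general reference is \cite{T}. For dominated experiments $\mE=(P_\theta)_{\theta\in\Theta}$ and $\mF=(Q_\theta)_{\theta\in\Theta}$ on Polish spaces,
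\[
\delta(\mE,\mF)=\inf_M\sup_{\theta\in\Theta}\|MP_\theta-Q_\theta\|_{\TV},\qquad\Delta(\mE,\mF)=\delta(\mE,\mF)\vee\delta(\mF,\mE),
\]
where $M$ ranges over Markov kernels. Kernels contract the total variation distance, so $\delta$ satisfies the triangle inequality. It does not increase when $\Theta$ is made smaller. Composing a decision rule for $\mF$ with $M$ shows that, for any prior and any loss with values in $[0,1]$, the Bayes risk in $\mE$ exceeds that in $\mF$ by at most $\delta(\mE,\mF)$.

We also use that $\|P-Q\|_{\TV}\le H(P,Q)$, that $H^2$ is subadditive over product measures, and that $H^2(\mN(\mu,1),\mN(\mu',1))\le(\mu-\mu')^2/4$. Finally, for a sequence of random vectors $X=(X_0,X_1,\dots)$ and a product measure $\nu=\bigotimes_j\nu_j$,
\begin{equation}\label{eq.chain}
\|\mL(X)-\nu\|_{\TV}\le\sum_j\Big(\E H^2\big(\mL(X_j\mid X_0,\dots,X_{j-1}),\nu_j\big)\Big)^{1/2}.
\end{equation}
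For a finite sequence, interpolate through the measures that follow $\mL(X)$ before index $j$ and $\nu$ from $j$ on. Consecutive ones are at distance $\E\|\mL(X_j\mid X_0,\dots,X_{j-1})-\nu_j\|_{\TV}$, which is at most the $j$-th term. The infinite case follows because the total variation distance is the limit of the distances between the finite-dimensional marginals.

\end{document}
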